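# Channel Coding With Adaptive Actions and Reversible Input: Capacity for Every Number of Rounds and Every Feedback Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A channel with action-dependent states is considered in which the decoder must recover both the message and the channel input. For actions that depend on the message alone, Kittichokechai, Oechtering and Skoglund expressed the capacity as a maximum restricted by a *two-stage coding condition*. We remove the assumption that the actions are non-adaptive. The actions are taken in $K$ rounds, and between rounds the action encoder learns about past states at a total rate of $B$ bits per channel use. A single-letter capacity formula and an exponential strong converse are proved for every finite channel, every $K$ and every $B$. The case $K=1$ is the earlier theorem, now with a strong converse.

With unlimited rounds, the two-stage coding condition is relaxed by exactly $B$. Whenever the condition costs rate, two rounds and any positive $B$ strictly increase the capacity. For unlimited feedback, the number of rounds needed to come within a given distance of the unconstrained maximum is determined up to an additive constant. For the memory cell with a rewrite option, the loss after $K$ rounds is of exact order $\rho^K/K$, with $\rho$ explicit.

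## I. Introduction

In the Gel'fand–Pinsker problem [2], the encoder sees in advance a state sequence chosen by nature. Weissman [3] let the transmitter influence the states through actions, as happens when a memory is written in two passes. Sumszyk and Steinberg [4] required the decoder to recover the channel input along with the message. Kittichokechai, Oechtering and Skoglund [1] combined the two features.

Let $A$ be the action, $S$ the state seen by the encoder, $X$ the input and $Y$ everything the decoder observes. Put
$$F=I(A,X;Y)-I(X;S|A),\qquad \Delta=I(X;Y|A)-I(X;S|A).\tag{1}$$
By [1, Theorem 2], the capacity with reversible input is
$$C_1=\max\{F:\Delta\ge0\}.\tag{2}$$
The two-stage coding condition $\Delta\ge0$ can be costly. In the example of [1] it lowers the maximum from $0.6690$ to $0.5310$ bits. The theorem assumes that all actions are fixed before any state is seen, and its converse is a weak converse. The same authors later added a private second-stage message, and gave inner and outer bounds for three or more stages [5].

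Adaptive actions have been studied in neighboring problems. They do not increase the capacity when only the message is decoded [6]. For state estimation with a strictly causal channel encoder, Choudhuri and Mitra [7] found a condition similar to $\Delta\ge0$ and stated that it disappears under full adaptivity. Zaidi, Piantanida and Shamai [8] solved a cooperative multiple-access problem in which one encoder knows the states noncausally and the other strictly causally. Following Lapidoth and Steinberg [9], their code sends a description of past states, and it places a Gel'fand–Pinsker layer on top. We use the same layering. These works allow unlimited access to past states and an unbounded number of blocks.

In this work we find the capacity for every number of rounds $K$ and every feedback rate $B$, with an exponential strong converse (Theorem 1). The endpoint $K=B=\infty$ is the counterpart of the observation in [7]. For finite $K$ the last round is not negligible. The formula then has one condition per round, and it needs an auxiliary variable that (2) does not. We also determine how many rounds are needed to approach $\max F$ (Theorem 2).

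The strong converse for the ordinary Gel'fand–Pinsker channel is due to Tyagi and Narayan [10]. Ours uses the change-of-measure method of Gu and Effros [11] and Tyagi and Watanabe [12], together with the auxiliary variable of [2]. The direct part uses the likelihood encoder [13], [14].

Section II contains the problem, the results and two examples. Section III discusses the two-stage coding condition and duality, and Section IV concludes. Detailed proofs are in the appendices.

*Notation:* Alphabets are finite and logarithms are to base 2. We write $Y_i^n=(Y_i,\dots,Y_n)$ and $Y^n=Y_1^n$. The binary entropy function is $h$, and $D$ is relative entropy. The letters $c,c'$ denote positive constants whose values may change.

## II. Channel Coding With Adaptive Actions and Reversible Input

### A. Problem Formulation and Main Results

The channel is given by $P_{S|A}$ and $W(y|a,s,x)$. The two-sided model of [1] is included by taking $S=S_e$ and regarding $(Y,S_d)$ as the output. The averaged channel is
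$$\bar W(y|a,x)=\sum_sP_{S|A}(s|a)W(y|a,s,x).$$

**Definition 1.** A code of length $n$ with $K$ rounds and feedback rate $B$ has a message $M$ uniform on $\mathcal M$, and integers $0=n_0\le\dots\le n_K=n$. Round $k$ is the set $\mathcal I_k=\{n_{k-1}+1,\dots,n_k\}$. The code consists of

- feedback encoders, which compute $L_k\in\mathcal L_k$ from $(M,S^{n_k})$ for $k<K$, where $\prod_k|\mathcal L_k|\le2^{nB}$;
- action encoders, which compute $(A_i)_{i\in\mathcal I_k}$ from $(M,L^{k-1})$;
- a channel encoder, which computes $X^n$ from $(M,S^n)$;
- a decoder, which computes $(\hat M,\hat X^n)$ from $Y^n$.

The joint pmf of $(M,S^n,Y^n)$ is $|\mathcal M|^{-1}\prod_iP_{S|A}(s_i|a_i)W(y_i|a_i,s_i,x_i)$. The error probability is $P_e=\Pr\{(\hat M,\hat X^n)\ne(M,X^n)\}$.

The values $K=\infty$ and $B=\infty$ mean that the corresponding restriction is absent. Together they allow $A_i$ to be any function of $(M,S^{i-1})$.

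**Definition 2.** For given $(K,B)$, a rate $R$ is *achievable* if there is a sequence of codes with $\liminf\frac1n\log|\mathcal M|\ge R$ and $P_e\to0$. The *capacity* is the supremum of the achievable rates.

A *test law* is a pmf of the form
$$P(a)P_{S|A}(s|a)P(u,x|a,s)W(y|a,s,x).\tag{3}$$
For a test law, define
$$\begin{aligned}\alpha&=I(A;Y),&\beta&=I(U;Y|A)-I(U;S|A),\\ \gamma&=I(X;Y|A,U)-I(X;S|A,U),\qquad&f&=\alpha+\beta+\gamma.\end{aligned}\tag{4}$$
To *merge* test laws, we select one of them by a random index $Q$ and use $(U,Q)$ as the auxiliary variable.

**Lemma 1.**

(a) $\beta+\gamma=\Delta-I(U;S|A,X,Y)$ and $f=F-I(U;S|A,X,Y)$. A constant $U$ gives $(\beta,\gamma)=(0,\Delta)$, and $U=X$ gives $(\beta,\gamma)=(\Delta,0)$.

(b) After merging, $\gamma$ equals its average over the merged laws, while $\beta$ and $\alpha+\beta$ are at least their averages.

(c) Every possible triple $(\alpha,\beta,\gamma)$ is attained with $|\mathcal U|\le|\mathcal S||\mathcal X|+1$.

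(d) If $\bar W(y|a,x)$ does not depend on $x$, then $\Delta\le-D(P_{Y|A}\|\bar W|P_A)$.

*Proof:* See Appendix A. ∎

A *design* consists of weights $\tau_1,\dots,\tau_K\ge0$ with sum one and test laws $P_1,\dots,P_K$. A subscript $k$ means evaluation under $P_k$. The *value* of a design is $\sum_k\tau_kf_k$. The design is *feasible* if
$$\sum_{j=1}^K\tau_j\gamma_j+\sum_{j\ge k}\tau_j\beta_j+\min\Big\{B,\sum_{j>k}\tau_j\alpha_j\Big\}\ge0,\qquad k=1,\dots,K.\tag{5}$$
We call the $k$th inequality *condition $k$*. Define
$$C(K,B)=\max_{\text{feasible designs}}\ \sum_{k=1}^K\tau_kf_k\qquad(K<\infty),\tag{6}$$
$$C(\infty,B)=\max\{F:\Delta\ge-B\}.\tag{7}$$
Write $C^*=\max F=C(\infty,\infty)$.

**Theorem 1.** *For every channel, every $1\le K\le\infty$ and every $0\le B\le\infty$, the capacity is $C(K,B)$. Moreover, for each $R>C(K,B)$ there is $c>0$ such that every code with $|\mathcal M|\ge2^{nR}$ has $P_e\ge1-2^{-cn}$.*

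*Proof:* We outline the code here. The full achievability and converse proofs are in Appendix B.

After each round but the last, the encoder describes the new states by a $U$-codeword and feeds back a random label of the descriptions chosen so far. The labels select the later action codewords, which therefore help the decoder to resolve the descriptions. After the last round, one input codeword is chosen for the whole block, superimposed on all the descriptions. ∎

**Remark 1.** For $K=1$, Lemma 1(a) reduces (6) to (2). Thus (2) is the capacity of the model of [1] at every fixed error probability in $(0,1)$. The direct proof in [1] uses distributions with $\Delta>0$. By Lemma 1(d), some channels have none, and Appendix B covers these channels as well.

**Proposition 1.** *We have $C(1,B)=C(K,0)=C_1\le C(K,B)\le C(\infty,B)$.*

*Suppose $C(\infty,B)>C_1$. Let a maximizer in (7) have $\Delta=-d_B$, and put $\rho_B=d_B/(C(\infty,B)+d_B)\in(0,1)$. Then $C_1>0$ and*
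$$\frac1{C(K+1,B)}\le\frac{\rho_B}{C(K,B)}+\frac{1-\rho_B}{C(\infty,B)}.\tag{8}$$
*Hence $C(K,B)\to C(\infty,B)$, and the sequence increases strictly as long as it is below its limit. If $C_1<C^*$, then $C(2,B)>C_1$ for every $B>0$.*

*Proof:* The choice $\tau_K=1$ with constant $U$ gives $C(K,B)\ge C_1$. Condition 1 implies $\sum_j\tau_j(\beta_j+\gamma_j)\ge-B$. Merging all rounds and using Lemma 1(a),(b) therefore gives $C(K,B)\le C(\infty,B)$. Also $C(\infty,0)=C_1$.

If $C_1=0$, inputs independent of $S$ given $A$ show that $\bar W$ depends on neither $a$ nor $x$. Lemma 1(d) then gives $F\le I(A;Y)-D(P_{Y|A}\|\bar W|P_A)\le0$ for every test law. So $C(\infty,B)>C_1$ implies $C_1>0$.

To prove (8), scale the weights of an optimal $K$-round design by $1-\tau$. Add a new first round of weight $\tau$ that uses the maximizer in (7) with $U=X$. The old conditions remain valid. Since $d_B\le B$, the new condition holds when $\tau d_B=(1-\tau)C(K,B)$. For this $\tau$, the reciprocal of the value $\tau C(\infty,B)+(1-\tau)C(K,B)$ is the right side of (8).

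Finally, $C(\infty,B)$ is concave in $B$ by merging, and it equals $C^*$ for $B\ge\log|\mathcal S|$. If $C_1<C^*$, it therefore exceeds $C_1$ for every $B>0$. ∎

### B. Other Results

We now ask how many rounds are needed when the feedback is unlimited. Write $C_K=C(K,\infty)$ and assume $C_1<C^*$. Define
$$d=\min\{-\Delta:F=C^*\}>0,\qquad\rho=\frac d{C^*+d},\qquad\varphi(\ell)=\max\{\gamma:f\ge C^*-\ell\},\tag{9}$$
where the extrema are over test laws and $\ell\ge0$. By Lemma 1, $\varphi$ is nonnegative, nondecreasing and concave.

**Theorem 2.** *There are $c_1,c_2>0$, depending only on the channel, such that for all $K\ge2$ and $0\le\ell\le C^*$,*
$$\varphi(\ell)\ge c_2\rho^K\ \Longrightarrow\ C^*-C_K\le\ell\ \Longrightarrow\ \varphi(\ell)\ge c_1\rho^K.\tag{10}$$
*Thus the least number of rounds that gives capacity at least $C^*-\ell$ is $\log\varphi(\ell)/\log\rho+O(1)$, uniformly in $\ell$. Finitely many rounds attain $C^*$ if and only if $\varphi(0)>0$. If $\varphi(0)=0$, then*
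$$\rho^{2K+o(K)}\le C^*-C_K\le O(\rho^K).$$

*Proof:* See Appendix C. ∎

### C. Examples

The following examples show that neither exponent in the last display can be improved.

*Example 1: The Rewrite Channel of [1].* All variables are binary and $0<\delta<1/2$. The state is $S=A\oplus E$ with $E\sim\mathrm{Bern}(\delta)$, and the output is $Y=A\oplus Z$. If $X=0$, then $Z=E$. If $X=1$, the cell is rewritten and $Z$ is a fresh $\mathrm{Bern}(\delta)$ variable. Put
$$\theta=1-2^{-h(\delta)}\in(\delta,\tfrac12),\qquad\lambda=\log\frac{1-\theta}\theta>0.$$
We claim that
$$C_1=1-h(\delta),\quad C^*=C_1+\delta\lambda,\quad\rho=1-\frac{C^*}{1-h(\delta^2/\theta)},\quad C^*-C_K=\Theta(\rho^K/K).$$

For both inputs, $\bar W$ is a binary symmetric channel with crossover probability $\delta$. Lemma 1(d) therefore gives the value of $C_1$.

For any test law,
$$f=H(Y)-h(\delta)+\Pr\{X=1\}\,[H(E|A,U,X=1)-h(\delta)].$$
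Conditionally on $(A,U)$, let $p=\Pr\{X=1\}$, $t=\Pr\{E=1|X=1\}$ and $r=\Pr\{X=0,E=1\}$. We have $h(t)-h(\delta)=\lambda t-D(t\|\theta)$ and $\mathbb E[pt+r]=\delta$. Hence
$$C_1+\delta\lambda-f=1-H(Y)+\mathbb E[\xi],\qquad\xi=\lambda r+pD(t\|\theta).\tag{11}$$
The right side is nonnegative, and it vanishes for uniform $A$, $r=0$, $t=\theta$ and $p=\delta/\theta$. This is the only maximizer of $F$, and it has $I(A;Y)=1-h(\delta^2/\theta)$. The values of $C^*$ and $\rho$ follow.

By (10), it remains to show that $\varphi(\ell)=\Theta(\ell\log(1/\ell))$ as $\ell\to0$. Let $g(x)=h(\min\{x,1/2\})$. We bound $I(X;Z)-I(X;E)$ conditionally on $(A,U)$.

- Suppose $t\ge\delta$. When $r=0$, the channel from $X$ to $Z$ is a degraded version of that from $X$ to $E$, so the difference is at most zero. For general $r$, continuity of entropy bounds it by $cg(r)$.
- Suppose $t<\delta$. Then $p\le\xi/D(\delta\|\theta)$, and the difference is at most $h(p)\le g(p)$.

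In both cases the difference is at most $c'g(\xi)$. Jensen's inequality and (11) give $\varphi(\ell)\le c'g(\ell)$.

For the lower bound, start from the maximizer with $U=X$. Whenever $U=0$, change $X$ to $1$ with probability $\epsilon$. Then
$$C^*-f=(1-\delta/\theta)\,\epsilon h(\delta),\qquad\gamma=(1-\delta/\theta)\,[h(\epsilon\delta)-\epsilon h(\delta)].$$
The second quantity is of order $\epsilon\log(1/\epsilon)$, which proves the claim.

For $\delta=0.1$ we obtain $C_1\approx0.5310$ and $C^*\approx0.6690$, the two values computed numerically in [1], and $\rho\approx0.1381$. Inequality (8) gives $C_2\ge0.645$ and $C_3\ge0.665$.

**Remark 2.** The auxiliary variable is needed in this example. If every round uses $U=X$ or a constant $U$, then every $\gamma_j\le0$ by Lemma 1(d). The proof of the second implication in (10) then applies with $\ell$ in place of $\varphi(\ell)$. Such designs lose at least $c\rho^K$, so they are strictly suboptimal for large $K$.

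*Example 2: Two Kinds of Cells.* Let the action also select a kind $G\in\{1,2\}$, which the decoder observes. Kind 1 is the cell of Example 1. Kind 2 is the same, except that $Z$ is a fresh fair bit when $X=1$.

Here $f$ is $H(G)$ plus the average of its values for the two kinds, while $\gamma$ and $\Delta$ are plain averages. So every maximizer uses both kinds and is optimal for each. For kind 2,
$$f=H(Y)-h(\delta)-\mathbb E[p(1-h(t))].$$
At a maximizer, $t=1/2$ whenever $p>0$. Then $(X,E)$ and $(X,Z)$ have the same conditional law, so kind 2 contributes zero to $\gamma$ and $\Delta$. Together with Example 1, this gives $C_1<C^*$ and $\varphi(0)=0$.

For kind 2, now take uniform $A$, constant $U$, $r=0$, $t=1/2-\epsilon$ and $p=\delta/t<1$. The loss in $f$ is $O(\epsilon^2)$. The value of $\gamma$ is $\psi(1/2)-\psi(t)$, where $\psi(v)=h(pv)-ph(v)$. The derivative
$$\psi'(v)=p\log\frac{1-pv}{p(1-v)}$$
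is positive and bounded away from zero near $v=1/2$, so $\gamma\ge c\epsilon$. Hence $\varphi(\ell)\ge c\sqrt\ell$ for small $\ell$, and $C^*-C_K=\rho^{2K+o(K)}$.

## III. Discussion on the Two-stage Coding Condition and Duality

### A. Two-stage Coding Condition

When $\Delta<0$, the decoder is short of $-\Delta$ bits per symbol for identifying the input. Non-adaptive actions cannot supply these bits, because they are chosen before the states exist. Formula (7) says that each bit of feedback supplies exactly one of them.

Condition $k$ in (5) is the same balance for everything chosen after the actions of round $k$. The descriptions from round $k$ onward and the whole input must be resolved. Only the actions of later rounds can help, and they can help by at most $B$.

### B. Duality

The source coding formula [1, Theorem 1] is unchanged by the corresponding adaptivity. In the notation of that theorem, let the encoder send an index before each round of actions and after the last round. Each index may depend on the source $X^n$ and on the side information $S_e$ seen so far.

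Let $J$ collect the indices, and let $\hat X^n$ be the encoder's copy of the reconstruction. Then $A^n$ is a function of $J$, and Fano's inequality gives $H(\hat X^n|J,S_d^n)=o(n)$. Hence
$$\begin{aligned}H(J)&=H(X^n,S_e^n,S_d^n)-H(X^n,S_e^n|J,S_d^n)-H(S_d^n|J)\\&\ge\sum_i\big[H(X_i)+H(S_{e,i},S_{d,i}|X_i,A_i)\\&\qquad\quad-H(X_i,S_{e,i}|A_i,S_{d,i},\hat X_i)-H(S_{d,i}|A_i)\big]-o(n)\\&=\sum_i\big[I(X_i;A_i)+I(\hat X_i;X_i,S_{e,i}|A_i,S_{d,i})\big]-o(n).\end{aligned}$$
The Markov chain $\hat X_i-(X_i,A_i,S_{e,i})-S_{d,i}$ still holds, since $\hat X^n$ and $A^n$ are functions of $(X^n,S_e^n)$. The rest of the converse in [1] applies without change.

Full adaptivity thus removes the two-stage coding condition and leaves the source coding formula intact. This eliminates one of the two obstacles to formula duality identified in [1].

## IV. Conclusion

The capacity with reversible input has a single-letter form and an exponential strong converse for every number of action rounds and every feedback rate. The rate lost to the two-stage coding condition is recovered geometrically fast as rounds are added.

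Two questions are not settled here. For finite $B$ we give the geometric bound (8), but not the exact order of convergence. Also, each position receives only one action in our model, so the general problem of [5], with three or more stages acting on the same position, is not covered.

## Appendix A: Proof of Lemma 1

(a) By the chain rule,
$$\beta+\gamma-\Delta=I(U;Y|A,X)-I(U;S|A,X)=I(U;Y|A,X,S)-I(U;S|A,X,Y).$$
The first term on the right is zero by (3). Also $F=\alpha+\Delta$.

(b) We have $I(Q;S|A)=0$. So the merged $\beta$ is its average plus $I(Q;Y|A)$, and the merged $\alpha+\beta$ is its average plus $I(Q;Y)$. The merged $\gamma$ is conditioned on $Q$ and equals its average.

(c) For each $a$, apply the support lemma [15, Appendix C] to the pmfs $P(s,x|a,u)$. Preserve $P(s,x|a)$, the difference $H(Y|U,A=a)-H(S|U,A=a)$, and the value of $\gamma$ given $A=a$. These are $|\mathcal S||\mathcal X|+1$ constraints.

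(d) We have
$$\Delta=H(Y|A)+H(S|A,X,Y)-H(S|A)-H(Y|A,S,X).$$
Under the hypothesis, $q(s|a,x,y)=P_{S|A}(s|a)W(y|a,s,x)/\bar W(y|a)$ is a conditional pmf. Bounding $H(S|A,X,Y)$ by $\mathbb E[-\log q]$ gives $\Delta\le H(Y|A)+\mathbb E\log\bar W(Y|A)$, which is the claim. ∎

## Appendix B: Proof of Theorem 1

### A. Achievability Proof of Theorem 1

By Proposition 1, which concerns only the formulas, it suffices to treat finite $K$. Call a design *strict* if all inequalities in (5) are strict. We first show that every $R$ below the value of a strict design is achievable.

We may take $U$ constant in round $K$. Indeed, $\beta_K$ and $\gamma_K$ enter (5) and (6) only through their sum, which this choice does not decrease. Put
$$\sigma_k=\tau_kI_k(U;S|A)\quad(k<K),\qquad\sigma_K=\sum_j\tau_jI_j(X;S|A,U),$$
$$b_k=\min\Big\{B,\sum_{j>k}\tau_j\alpha_j\Big\}.$$
Then $B\ge b_1\ge\dots\ge b_K=0$. For small $\epsilon>0$, choose $n_k=\lfloor n\sum_{j\le k}\tau_j\rfloor$ and
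$$|\mathcal M|=\lceil2^{nR}\rceil,\qquad|\mathcal J_k|=\lceil2^{n(\sigma_k+\epsilon)}\rceil,\qquad|\mathcal L_k|=\lfloor2^{n(b_k-b_{k+1})}\rfloor.$$
The feedback constraint is satisfied.

*Codebook Generation:* A node of level $k$ is a tuple $(m,j^k)\in\mathcal M\times\mathcal J_1\times\dots\times\mathcal J_k$. The nodes of level $K$ are the leaves. Each draw below uses independent randomness.

1. Give each node of level $k$, $1\le k<K$, a uniform label in $\mathcal L_k$.
2. For each $k$ and each $(m,l^{k-1})$, draw an action word for round $k$, i.i.d. from $P_k(a)$. Through the labels on its path, every node of level $k-1$ determines one such word.
3. For each node of level $k$, $1\le k<K$, draw a $U$-word for round $k$. It is drawn symbol by symbol from $P_k(u|a)$, given the action word determined by the parent.
4. For each leaf, draw an input word of length $n$. In round $k$ use $P_k(x|a,u)$, given the action and $U$-words on the path to the leaf.

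*Encoding:* After round $k<K$, choose $j_k$ with probability proportional to $\prod_{i\in\mathcal I_k}P_k(s_i|a_i,u_i)$, evaluated at the $U$-word of $(m,j^k)$. Feed back the label of that node. After round $K$, choose $j_K$ with probability proportional to $\prod_k\prod_{i\in\mathcal I_k}P_k(s_i|a_i,u_i,x_i)$, and send the input word of the leaf. If all weights vanish, choose uniformly.

*Decoding:* Find the unique leaf whose action, $U$- and input words are jointly typical with the output under $P_k$ in every nonempty round $k$. Output its message and its input word.

*Analysis of Probability of Error:* We use the following soft-covering bound [13]. If $V_1,\dots,V_J$ are independent samples from $P_V$, then for every $t$,
$$\mathbb E\Big\|\frac1J\sum_jP_{S|V}(\cdot|V_j)-P_S\Big\|_{\rm TV}\le\Pr\Big\{\log\frac{P_{S|V}(S|V)}{P_S(S)}>t\Big\}+\frac12\sqrt{2^t/J}.\tag{12}$$

For $k=1,\dots,K-1$ in turn, modify the experiment as follows. Choose $j_k$ uniformly, and then draw the states of round $k$ from $P_k(s|a,u)$ given the selected words. The posterior of $j_k$ is exactly the encoder's rule. So the change in total variation is that between the two laws of these states given the codebook. Apply (12) conditionally on the action word, with $t=n(\sigma_k+\epsilon/2)$, and average. By the law of large numbers the change tends to zero.

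Make the same modification for $j_K$ and all $n$ states, now conditioning on the action and $U$-words of the path. In the resulting experiment the leaf is uniform and independent of the codebook. Along its path, $(A_i,U_i,X_i,S_i,Y_i)$ is i.i.d. with law $P_k$ in round $k$. It suffices to bound the error probability in this experiment.

The true leaf is typical with probability tending to one. For the other leaves we use the joint typicality lemma [15]. Below, $\zeta$ can be made arbitrarily small by choosing $\epsilon$ and the typicality parameter small.

A leaf with a different message has words independent of the output. The union bound over these leaves is at most $2^{-n(\sum_j\tau_jf_j-R-\zeta)}$.

Now take a leaf with the true message whose path first differs at level $k$. Let $l\ge k$ be the last round in which its action word has the same index as the true one. The two paths must then have equal labels at levels $k,\dots,l-1$. This has probability at most $2^K2^{-n(b_k-b_l)}$.

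Given the labels, this leaf shares the action and $U$-words before round $k$. It shares only the action words in rounds $k,\dots,l$, and no words after round $l$. Its input word is freshly drawn in every round. It is therefore typical with probability at most $2^{-n(\Theta_{k,l}-\zeta)}$, where
$$\Theta_{k,l}=\sum_j\tau_jI_j(X;Y|A,U)+\sum_{j\ge k}\tau_jI_j(U;Y|A)+\sum_{j>l}\tau_j\alpha_j.$$
At most $\prod_{j\ge k}|\mathcal J_j|$ leaves first differ at level $k$. The union bound for the pair $(k,l)$ thus has exponent at least
$$\Big[\sum_j\tau_j\gamma_j+\sum_{j\ge k}\tau_j\beta_j+b_k\Big]+\Big[\sum_{j>l}\tau_j\alpha_j-b_l\Big]-2\zeta.$$
The first bracket is positive by strictness, and the second is nonnegative. So the average error probability tends to zero. Fixing the codebook and the encoder's randomness gives a deterministic code.

*Designs That Are Not Strict:* Condition $k$ is equivalent to the two inequalities
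$$\sum_j\tau_j\gamma_j+\tau_k\beta_k+\sum_{j>k}\tau_j(\alpha_j+\beta_j)\ge0,\qquad\sum_j\tau_j\gamma_j+\sum_{j\ge k}\tau_j\beta_j+B\ge0.$$
Suppose some strict design exists. Merge it round by round with an optimal design, after scaling their weights by $\epsilon$ and $1-\epsilon$ respectively. By Lemma 1(b) the result is strict, and its value is at least $C(K,B)-O(\epsilon)$. So $C(K,B)$ is achievable.

Let $\bar C$ be the capacity of $\bar W$. It is achievable by a code in which $(A^n,X^n)$ depends only on $M$. It remains to show that either a strict design exists or $C(K,B)\le\bar C$.

If $\bar W(\cdot|a,x)$ depends on $x$ for some $a$, take $\tau_K=1$, $A=a$, constant $U$, and $X$ uniform and independent of $S$. Then $\beta_K=0$ and $\gamma_K>0$, so the design is strict.

Otherwise Lemma 1 gives $\beta_k+\gamma_k\le-D_k$, where $D_k=D(P_{Y|A}\|\bar W|P_A)$ under $P_k$. There are four cases.

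1. If $K=1$ or $B=0$, condition 1 forces $D_k=0$ whenever $\tau_k>0$. Then $f_k\le\alpha_k\le\bar C$.
2. If $W(\cdot|a,s,x)$ does not depend on $x$ whenever $P_{S|A}(s|a)>0$, then again $D_k=0$ and $f_k\le\bar C$.
3. If $\bar C=0$, then $\alpha_k\le D_k$, so $f_k\le0$.
4. In the remaining case, give round 1 a small weight $\tau$, with uniform $A$, independent uniform $X$, and $U=S$. Then $\gamma_1=I(X;Y|A,S)>0$. Give round $K$ the remaining weight, with constant $(U,X)$ and $\alpha_K=\bar C$. Conditions $2,\dots,K$ are strict. The left side of condition 1 is $\tau(\beta_1+\gamma_1)+\min\{B,(1-\tau)\bar C\}$, which is positive for small $\tau$. ∎

### B. Converse Proof of Theorem 1

Let $K$ be finite. Take a code with $|\mathcal M|\ge2^{nR}$ and $1-P_e=2^{-n\eta}$. Condition the law of $(M,S^n,Y^n)$ on correct decoding. All entropies and expectations below refer to this conditioned law. Under it, $(M,X^n)$ is a function of $Y^n$.

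Define
$$v_i=\mathbb E[-\log P_{S|A}(S_i|A_i)],\qquad w_i=\mathbb E[-\log W(Y_i|A_i,S_i,X_i)],$$
$$e_0=\log|\mathcal M|-H(M),\quad e_i=v_i-H(S_i|M,S^{i-1}),\quad e_i'=w_i-H(Y_i|M,S^n,Y_{i+1}^n).$$
The last three quantities are nonnegative, because cross-entropy is at least entropy. The divergence of the conditioned law from the original law is $n\eta$. By the chain rule,
$$e_0+\sum_ie_i+\sum_ie_i'=n\eta.\tag{13}$$

Put $U_i=(M,S^{i-1},Y_{i+1}^n)$, which determines $A_i$. Let $Q$ be an independent uniform position and let $T$ be its round. Set $U=(Q,U_Q)$ and $(A,S,X,Y)=(A_Q,S_Q,X_Q,Y_Q)$. Let $\tau_k=|\mathcal I_k|/n$, and define $\alpha_k,\beta_k,\gamma_k$ by (4) given $T=k$. Finally, put
$$H_k=n\tau_kH(Y|T=k),\qquad H_k'=n\tau_kH(Y|A,T=k).$$
Then $H_k-H_k'=n\tau_k\alpha_k$. Also $\sum_{i\in\mathcal I_k}H(Y_i)\le H_k$ and $\sum_{i\in\mathcal I_k}H(Y_i|A_i)\le H_k'$.

*1) The terms $\beta_k$.* Let $\Psi_t=H(Y_{t+1}^n|M,S^t)$. Then $\Psi_n=0$ and
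$$\Psi_{i-1}-\Psi_i=H(Y_i|U_i)+H(S_i|M,S^{i-1})-H(S_i|U_i).$$
Since $n\tau_jH(S|A,T=j)\le\sum_{i\in\mathcal I_j}v_i$, we obtain
$$n\tau_j\beta_j\ge H_j'-\sum_{i\in\mathcal I_j}(\Psi_{i-1}-\Psi_i+e_i).$$
Summing over $j\ge k$ gives
$$n\sum_{j\ge k}\tau_j\beta_j\ge\sum_{j\ge k}H_j'-\Psi_{n_{k-1}}-\sum_ie_i.\tag{14}$$

The actions of round $k$ are functions of $(M,S^{n_{k-1}})$. All actions are functions of $(M,L^{K-1})$, and $H(L^{K-1})\le nB$. These two facts give, respectively,
$$\Psi_{n_{k-1}}\le H_k'+\sum_{j>k}H_j,\qquad\Psi_{n_{k-1}}\le nB+\sum_{j\ge k}H_j'.\tag{15}$$
Combining (13)–(15),
$$\sum_{j\ge k}\tau_j\beta_j+\min\Big\{B,\sum_{j>k}\tau_j\alpha_j\Big\}\ge-\eta.\tag{16}$$

*2) The rate.* Since $M$ is a function of $Y^n$, we have $H(M)=H(Y^n)-\Psi_0\le\sum_jH_j-\Psi_0$. Using (13) and (14) with $k=1$,
$$R\le\sum_j\tau_j(\alpha_j+\beta_j)+\eta.\tag{17}$$

*3) The terms $\gamma_k$.* Let $\Phi_t=H(X^n|M,S^t,Y_{t+1}^n)$. Correct decoding gives $\Phi_0=0$, and deterministic encoding gives $\Phi_n=0$. Moreover,
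$$\begin{aligned}\Phi_i-\Phi_{i-1}&=I(X^n;Y_i|U_i)-I(X^n;S_i|U_i)\\&\le I(X_i;Y_i|U_i)-I(X_i;S_i|U_i)+I(X^n;Y_i|U_i,X_i,S_i).\end{aligned}$$
The inequality follows from $I(X^n;Y_i|U_i,X_i)\le I(X^n;S_i,Y_i|U_i,X_i)$.

The last term is at most $e_i'$, because $H(Y_i|U_i,X_i,S_i)\le w_i$ and $(U_i,S_i,X^n)$ is a function of $(M,S^n,Y_{i+1}^n)$. Summing over $i$ gives
$$\sum_j\tau_j\gamma_j\ge-\eta.\tag{18}$$
By (16)–(18), the conditions (5) and the inequality $R\le\sum_j\tau_jf_j$ all hold up to $2\eta$.

*4) Passage to the limit.* The single-letter law nearly has the form (3). Indeed, since conditioning reduces entropy,
$$\begin{aligned}D(P_{S|T,A}\|P_{S|A}|P_{T,A})&\le\tfrac1n\textstyle\sum_ie_i\le\eta,\\ D(P_{Y|T,A,U,S,X}\|W|P_{T,A,U,S,X})&\le\tfrac1n\textstyle\sum_ie_i'\le\eta.\end{aligned}\tag{19}$$
The second argument of each divergence is the given channel.

For each value of $(T,A)$, apply the support lemma to the conditional pmfs of $(S,X,Y)$ given $U$. Preserve their average and the conditional values of $\beta$, $\gamma$ and $H(Y|U,S,X)$. This gives $|\mathcal U|\le|\mathcal S||\mathcal X||\mathcal Y|+2$ and leaves (16)–(18) and both divergences in (19) unchanged.

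If the exponential bound fails at rate $R$, there is a sequence of codes with $\eta\to0$. Along a subsequence, the pmfs of $(T,A,U,S,X,Y)$ converge. By (19) and Pinsker's inequality, the limit is a design. The quantities $\tau_k\alpha_k$, $\tau_k\beta_k$ and $\tau_k\gamma_k$ are continuous in the joint pmf. So this design is feasible and has value at least $R$. Hence $R\le C(K,B)$.

For $K=\infty$, repeat the argument with $T$ constant. From (15) use only the second bound at position $0$, which does not involve the number of rounds. The limit is a test law with $f\ge R$ and $\beta+\gamma\ge-B$. Lemma 1(a) gives $R\le C(\infty,B)$. ∎

## Appendix C: Proof of Theorem 2

Fix $|\mathcal U|=|\mathcal S||\mathcal X|+1$. The test laws, viewed as joint pmfs, then form a polytope $\mathcal P$.

**Lemma 2.** *For each $0<\nu<1/2$ there is $c_\nu$ such that every $P\in\mathcal P$ satisfies*
$$\Delta\le-d+c_\nu(C^*-f)^\nu,\qquad\gamma\le\varphi(0)+c_\nu(C^*-f)^\nu.$$

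*Proof:* For a pmf $\mu(y)$ and a conditional pmf $q(s|a,x,y)$, put
$$\Lambda(P;\mu,q)=\mathbb E_P\log\frac{P_{S|A}(S|A)W(Y|A,S,X)}{\mu(Y)q(S|A,X,Y)}.$$
Since $f=H(Y)+H(S|A,U,X,Y)-H(S|A)-H(Y|A,S,X)$,
$$\Lambda=f+D(P_Y\|\mu)+D(P_{S|A,U,X,Y}\|q|P_{A,U,X,Y}).\tag{20}$$
The function $\Lambda$ is linear in $P$ and convex in $(\mu,q)$. Its minimum over $(\mu,q)$ is $F\le C^*$.

Restrict $\mu$ and $q$ to mixtures that give weight $\epsilon$ to the uniform pmf. This makes $\Lambda$ finite and raises the minimum by at most $-2\log(1-\epsilon)$. Apply the minimax theorem [16] and take a limit point as $\epsilon\to0$. By lower semicontinuity we obtain one pair $(\mu,q)$ with $\Lambda(P;\mu,q)\le C^*$ for all $P\in\mathcal P$.

By (20), $C^*-f$ is then the sum of the nonnegative term $C^*-\Lambda$ and two divergences. So the nonempty set $\{P\in\mathcal P:f=C^*\}$ is cut out of $\mathcal P$ by the linear equations
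$$\Lambda=C^*,\qquad P_Y=\mu,\qquad P(a,u,s,x,y)=P(a,u,x,y)\,q(s|a,x,y).$$
By Pinsker's inequality and the boundedness of $f$, every $P\in\mathcal P$ satisfies these equations up to $O(\sqrt{C^*-f})$.

Hoffman's theorem [17] states that the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining linear constraints. Hence $P$ is within $O(\sqrt{C^*-f})$ of a law with $f=C^*$. That law has $F=C^*$, so it has $\Delta\le-d$ and $\gamma\le\varphi(0)$. Entropy on a finite simplex is Hölder continuous of every order below one, and the lemma follows. ∎

Put $m_k=\sum_{j\ge k}\tau_j$, so that $m_1=1$ and $m_{K+1}=0$. For $B=\infty$, condition $k$ reads
$$\sum_{j<k}\tau_j\gamma_j+\tau_k(\beta_k+\gamma_k)+\sum_{j>k}\tau_jf_j\ge0.\tag{21}$$

### A. Achievability Proof of Theorem 2

In round 1 use a law attaining $\varphi(\ell)$, with weight $\tau_1=C^*/(C^*+\log|\mathcal S|)$. In the other rounds use a law with $F=C^*$, $\Delta=-d$ and $U=X$. Choose the weights so that $m_k=(1-\tau_1)\rho^{k-2}$ for $2\le k\le K$. The value is at least $C^*-\ell$.

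Condition 1 holds because $\beta_1+\gamma_1\ge-\log|\mathcal S|$. For $2\le k<K$ we have $\tau_kd=m_{k+1}C^*$, so the left side of (21) is $\tau_1\varphi(\ell)\ge0$. Condition $K$ is $\tau_1\varphi(\ell)\ge m_Kd$. This proves the first implication in (10), with $c_2=d/(\tau_1\rho^2)$.

### B. Converse Proof of Theorem 2

Since $C_1<C^*$, the channel $W$ depends on $x$ at some $(a,s)$ with $P_{S|A}(s|a)>0$. Otherwise case 2 of Appendix B would give $C^*\le\bar C\le C_1$. The law with $U=S$ in case 4 therefore has $\gamma>0$. By concavity,
$$\varphi(\ell)\ge c\ell,\qquad0\le\ell\le C^*.\tag{22}$$

Take a feasible design of value at least $C^*-\ell$, and put $\ell_k=C^*-f_k\ge0$. Then $\sum_k\tau_k\ell_k\le\ell$. We bound the three terms of (21).

- The first is at most $\sum_j\tau_j\varphi(\ell_j)\le\varphi(\ell)$, by Jensen's inequality.
- The second is at most $-\tau_kd+c\tau_k\ell_k^{1/3}\le-\tau_kd+cm_k^{2/3}\ell^{1/3}$, by Lemmas 1(a) and 2.
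- The third is at most $m_{k+1}C^*$.

Put $z_k=m_k^{1/3}$ and $\omega=\varphi(\ell)^{1/3}$. Substituting $\tau_k=m_k-m_{k+1}$ and using (22), we get
$$z_{k+1}^3\ge\rho z_k^3-c'(\omega^3+z_k^2\omega).$$
With $\kappa=\max\{1,2c'/\rho\}$, this implies
$$z_{k+1}\ge\rho^{1/3}(z_k-\kappa\omega).\tag{23}$$
Indeed, (23) is trivial if $z_k\le\kappa\omega$. Otherwise $\omega<z_k$, and
$$z_{k+1}^3\ge\rho z_k^2(z_k-\kappa\omega)\ge\rho(z_k-\kappa\omega)^3.$$
Iterating (23) from $z_1=1$ to $z_{K+1}=0$ gives $\rho^{K/3}\le\kappa\omega/(1-\rho^{1/3})$. This is the second implication in (10).

The count of rounds follows from (10), and taking $\ell=0$ gives the criterion for finitely many rounds. If $\varphi(0)=0$, Lemma 2 and (10) give $c_1\rho^K\le c_\nu(C^*-C_K)^\nu$ for every $\nu<1/2$. Hence $C^*-C_K\ge\rho^{2K+o(K)}$. The upper bound $O(\rho^K)$ follows from (10) and (22). ∎
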